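\documentclass[final]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mb}[1]{\mathbf{#1}}
\newcommand{\frk}[1]{\mathfrak{#1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\TL}{\mathrm{TL}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Finite quantum rotatable sequences]{A de Finetti theorem for finite quantum rotatable sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Curran proved that an infinite quantum rotatable sequence is an operator-valued semicircular family, and that a finite one need not be. We show that finite quantum rotatable sequences are nevertheless generated by semicircular families. For each fixed $n \geq 3$, the limits in distribution of $O_n^+$-covariant polynomials in free semicircular variables are exactly the Connes embeddable quantum rotatable $n$-tuples. An operator-valued version holds for every tracial quantum rotatable $n$-tuple, with an arbitrarily small error in place of the usual $O(1/n)$.

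We deduce that a tracial von Neumann algebra on which $O_n^+$ acts with hyperfinite fixed point algebra is Connes embeddable, and that every action on a Connes embeddable algebra embeds equivariantly into the ultrapower of every minimal action. The same results hold for $U_n^+$.
\end{abstract}

\maketitle

\section{Introduction}

A de Finetti theorem describes all distributions with a given symmetry in terms of independent random variables. For rotations the basic variables are Gaussian: by a theorem of Freedman \cite{freedman}, an infinite rotatable sequence is a random multiple of an i.i.d.\ Gaussian sequence. A rotatable vector in $\mathbb R^n$ need not have this form, but it can still be built from a Gaussian vector. It has the distribution of $f(|g|)g$, where $g$ is standard Gaussian and $f$ is a suitable function, because $g/|g|$ is uniform on the sphere.

K\"ostler and Speicher \cite{ks} found that free independence arises in the same way from invariance under the quantum permutation groups. Curran \cite{curran} then treated Wang's quantum orthogonal group $O_n^+$, whose function algebra is denoted $A_o(n)$ \cite{wang}. He showed that the infinite \textit{quantum rotatable} sequences are the operator-valued free semicircular families with common variance. For sequences of length $n$ he gave a counterexample, and proved that the operator-valued moments are semicircular up to an error $O(1/n)$. Estimates of this kind for other quantum groups appear in \cite{bcs}, and combinatorial descriptions of finite invariant families are given in \cite{cs} and \cite{jwang}.

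Here we ask whether, for fixed $n$, every quantum rotatable sequence can be built from semicircular variables by maps which respect the symmetry. Division by the length is no longer enough. The invariants of $(x_1,\dotsc,x_n)$ include $\sum x_i^2$, $\sum x_ix_j^2x_i$ and all further nested sums. They generate a von Neumann algebra, the \textit{invariant algebra} of the sequence, which can be arbitrarily complicated.

The maps which respect the symmetry are as follows. Let $t^r = (t^r_1,\dotsc,t^r_n)$, $r = 1,2,\dotsc$, be tuples of noncommuting variables. A \textit{covariant polynomial map} is a linear combination of tuples $p = (p_1,\dotsc,p_n)$ of the form
\begin{equation}\label{covpol}
 p_{i_0} = \sum_{\substack{1 \leq i_1,\dotsc,i_k \leq n\\ \pi \leq \ker (i_0,\dotsc,i_k)}} t^{r_1}_{i_1}\dotsb t^{r_k}_{i_k}.
\end{equation}
Here $\pi$ is a non-crossing pairing of $\{0,1,\dotsc,k\}$, and the condition in the sum says that indices paired by $\pi$ are equal. Thus $t_j$ and $\sum_i t_i^2t_j$ are covariant, while $\sum_i t_it_jt_i$ is not. Our main result determines all distributions which these maps produce.

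\begin{thm}\label{main}
Let $n \geq 3$, and let $x_1,\dotsc,x_n$ be self-adjoint elements of a tracial W$^*$-probability space. The following conditions are equivalent:
\begin{enumerate}
\item $(x_1,\dotsc,x_n)$ is quantum rotatable, and $W^*(x_1,\dotsc,x_n)$ is Connes embeddable.
\item $(x_1,\dotsc,x_n)$ is a limit in distribution of tuples $p(s^1,s^2)$, where $p$ is a self-adjoint covariant polynomial map and the $2n$ entries of $s^1,s^2$ are free standard semicircular variables.
\item $(x_1,\dotsc,x_n)$ is a limit in distribution of tracial quantum rotatable sequences whose invariant algebras are hyperfinite.
\end{enumerate}
\end{thm}

\noindent Neither the embeddability condition in (i) nor the passage to a limit in (ii) can be omitted, see Remark \ref{example}. If we allow operator-valued semicircular variables, over a finite extension of the invariant algebra, then no embeddability condition is needed. The next theorem should be compared with \cite[Theorem 1.2]{curran}, where the $y_j$ are themselves semicircular and $\epsilon$ is of order $1/n$.

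\begin{thm}\label{opval}
Let $n \geq 3$, let $(x_1,\dotsc,x_n)$ be a quantum rotatable sequence in a tracial W$^*$-probability space, and let $B$ be its invariant algebra. For every $k \in \N$ and $\epsilon > 0$ there are
\begin{itemize}
\item a tracial von Neumann algebra $D \supset B$ of finite Pimsner--Popa index, and a projection $e \in B' \cap D$ with $eDe = Be \cong B$,
\item a $D$-valued free centered semicircular family $(s^r_i)$ with common variance,
\item self-adjoint elements $y_j = \sum_\lambda h_\lambda\, p^{\lambda}_j(s)\,e$ with $y_j = ey_j$, where the sum is finite, $h_\lambda \in D$, and the $p^\lambda$ are covariant polynomial maps,
\end{itemize}
such that
\begin{equation*}
 \bigl\|E_D[b_0y_{j_1}b_1\dotsb y_{j_l}b_l] - E_B[b_0x_{j_1}b_1 \dotsb x_{j_l}b_l]\,e\bigr\| \leq \epsilon\|x_1\|^l
\end{equation*}
for all $l \leq k$, all $1 \leq j_1,\dotsc,j_l \leq n$ and all contractions $b_0,\dotsc,b_l \in B$.
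\end{thm}

We obtain Theorem \ref{main} from an embedding theorem for arbitrary trace-preserving actions. The terminology is explained in Section 2.

\begin{thm}\label{actions}
Let $n \geq 3$, and let $\alpha$ be an action of $O_n^+$ on a tracial von Neumann algebra $M$.
\begin{enumerate}
\item If the fixed point algebra $M^\alpha$ is hyperfinite, then $M$ is Connes embeddable.
\item If $M$ is Connes embeddable, then for every minimal action of $O_n^+$ on a II$_1$ factor $N$ there is an equivariant embedding of $M$ into $N^\omega$.
\end{enumerate}
\end{thm}

For the translation action of $O_n^+$ on its own von Neumann algebra, and $n \neq 3$, part (i) is a theorem of Brannan, Collins and Vergnioux \cite{bcv}, which we do not use. Part (i) also covers all tracial ergodic actions, and all crossed products of hyperfinite algebras by trace-preserving actions of the dual discrete quantum group. For groups, the corresponding question is whether all actions are sofic or hyperlinear. This holds for free and amenable groups, see \cite{paunescu}, but the usual arguments rely on amenability or on a tree decomposition. The dual of $O_n^+$ is non-amenable and has vanishing first $L^2$-Betti number \cite{v2}.

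Part (ii), applied to the translation action, shows that the ultrapower of any minimal action contains a covariant copy of the Haar distributed quantum orthogonal matrix. This is a quantum group form of the approximate vanishing of $2$-cohomology studied by Popa \cite{popavc}. Together, (i) and (ii) show that any two minimal actions with hyperfinite fixed point algebras embed equivariantly into each other's ultrapowers.

There are parallel results for the quantum unitary group $U_n^+$.

\begin{thm}\label{unitary}
For $n \geq 3$, Theorems \ref{main}, \ref{opval} and \ref{actions} hold for $U_n^+$, with quantum unitary invariance, circular variables and $*$-distributions in place of quantum rotatability, semicircular variables and distributions, and with the self-adjointness conditions dropped.
\end{thm}

All of these results come from Theorem \ref{key}, which approximates the Haar distributed quantum orthogonal matrix by polynomials in semicircular matrices that are covariant in both the row and the column index. The difficulty is to find a unitary matrix with nearly self-adjoint entries. We minimize the failure of self-adjointness, and show that a positive infimum could be lowered, at second order, by adding circular noise along a long sum of Jones--Wenzl words.

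The operator $\Theta$ in this argument is modelled on Vergnioux's edge-reversing operator on the quantum Cayley tree \cite{v1}, which acts as a shift at infinity. Its relation to the derivative of the orthogonality relations was found by Brannan and Vergnioux \cite{bv}. The use of random second order steps is in the spirit of Subag's optimization algorithm for spherical spin glasses \cite{subag}.

Unlike \cite{curran}, we need the state to be tracial, and our estimate does not cover $n = 2$. We also do not decide whether the covariant copy of the Haar matrix can always be found in $N$ rather than in $N^\omega$.

Section 2 fixes notation. Theorem \ref{key} is proved in Section 3. Section 4 contains the proofs of Theorem \ref{opval} and Theorem \ref{actions} (i), and Section 5 those of Theorem \ref{actions} (ii) and Theorem \ref{main}. The unitary case is treated in Section 6.

\section{Preliminaries and Notations}

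\noindent\textbf{Notations.} We fix $n \geq 3$ and put $[n] = \{1,\dotsc,n\}$ and $V = \C^n$. The space $V^{\otimes k}$ has the basis $(e_{\mb i})$, $\mb i \in [n]^k$, and $\bar{\mb i}$ denotes $\mb i$ read backwards. We define $0<q<1$ by $q + q^{-1} = n$, so that $q < 2/5$.

All von Neumann algebras carry a faithful normal tracial state $\tau$ and, except for ultraproducts, have separable predual. Embeddings and conditional expectations $E_B$ preserve the trace. We fix a free ultrafilter $\omega$ on $\N$.

An algebra is \textit{Connes embeddable} if it embeds into a tracial ultraproduct of matrix algebras. It is enough that each finite subset of a generating set be a limit in $*$-distribution of tuples from Connes embeddable algebras. Free products of Connes embeddable algebras are Connes embeddable.

\medskip
\noindent\textbf{Free Probability.} We refer to \cite{vdn}, \cite{ns} and \cite{speicher}. A self-adjoint family $(s_i)_{i \in I}$ is a \textit{$D$-valued free centered semicircular family with common variance} $\eta:D \to D$ if
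\begin{equation}\label{wick}
 E_D[h_0s_{i_1}h_1\dotsb s_{i_k}h_k] = \sum_{\substack{\pi \in NC_2(k)\\ \pi \leq \ker \mb i}} \eta_\pi(h_0,\dotsc,h_k) \qquad (h_0,\dotsc,h_k \in D).
\end{equation}
Here $NC_2(k)$ is the set of non-crossing pairings, and $\eta_\pi$ is obtained by applying $\eta$ inside each pair of $\pi$, innermost pairs first.

\medskip
\noindent\textbf{The Quantum Orthogonal Group.} $A_o(n)$ is the universal C$^*$-algebra generated by the self-adjoint entries of a unitary matrix $u = (u_{ij})$, with $\Delta(u_{ij}) = \sum_k u_{ik} \otimes u_{kj}$. Its Haar state $\psi$ is a trace, and $\frk A_o(n)$ is the associated von Neumann algebra. The matrix $u^{\otimes k}$ has entries $u_{\mb i \mb j} = u_{i_1j_1}\dotsb u_{i_kj_k}$. Both it and its transpose are unitary.

Let $\TL(k,l)$ be the span of the maps $V^{\otimes l} \to V^{\otimes k}$ given by non-crossing pairings of $k + l$ points. These are exactly the intertwiners from $u^{\otimes l}$ to $u^{\otimes k}$ \cite{ban1}. Consequently
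\begin{equation}\label{haar}
 \psi(u_{\mb i\mb j}) = (P_k)_{\mb i \mb j},
\end{equation}
where $P_k$ is the real symmetric projection of $V^{\otimes k}$ onto $\TL(k,0)$, see \cite{bc}. We write $\xi_k = \sum_{\mb i} e_{\mb i} \otimes e_{\bar{\mb i}} \in \TL(2k,0)$.

\begin{rmk}\label{jw}
We use the following standard properties of the Jones--Wenzl projections $f_m \in \TL(m,m)$, see \cite{wenzl} and \cite{ban1}. Here $f_0$ and $f_1$ are identity maps.
\begin{enumerate}
\item $f_m$ is real symmetric, commutes with the reversal of the tensor factors, and is dominated by $1 \otimes f_{m-1}$ and by $f_{m-1} \otimes 1$.
\item $f_m\TL(m,k) = 0$ for $k < m$, and $f_m\TL(m,m) = \C f_m$.
\item The numbers $d_m = \Tr(f_m)$ satisfy $d_0 = 1$, $d_1 = n$ and $d_{m+1} = nd_m - d_{m-1}$. By induction, $d_{m-1} \leq qd_m$.
\item The partial trace of $f_m$ over its first or its last factor is $(d_m/d_{m-1})f_{m-1}$. Hence the partial trace over all factors but the first, or all but the last, is $d_m/n$.
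\item For $m \geq 1$, the map $\iota_m = (d_{m-1}/d_m)^{1/2}(1 \otimes f_m)(\xi_1 \otimes f_{m-1})$ satisfies $\iota_m^*\iota_m = f_{m-1}$ and $\iota_m\iota_m^* + f_{m+1} = 1 \otimes f_m$.
\end{enumerate}
\end{rmk}

\begin{defn}\hfill
\begin{enumerate}
\item An \textit{action} of $O_n^+$ on $M$ is a normal unital $*$-homomorphism $\alpha:M \to M \otimes \frk A_o(n)$ with $(\alpha \otimes \id)\alpha = (\id \otimes \Delta)\alpha$ and $(\tau \otimes \id)\alpha = \tau(\cdot)1$. The expectation onto its fixed point algebra $M^\alpha$ is $(\id \otimes \psi)\alpha$.
\item A \textit{covariant tensor} of order $k$ is a family $(x_{\mb j})_{\mb j \in [n]^k}$ in $M$ such that $\alpha(x_{\mb j}) = \sum_{\mb i} x_{\mb i} \otimes u_{\mb i \mb j}$. For $k = 1$ we speak of a \textit{covariant tuple}.
\item An action $\beta$ on $N$ is \textit{minimal} if $(N^\beta)' \cap N = \C$ and $N$ contains a non-zero covariant tuple.
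\item An embedding $M \to N^\omega$ is \textit{equivariant} if the image of each covariant tensor of $M$ is represented by a bounded sequence of covariant tensors of $N$.
\end{enumerate}
\end{defn}

\begin{rmk}\label{covrmk}
If $x$ and $y$ are covariant tensors, then so are $(x_{\mb i}y_{\mb j})$, $(x_{\bar{\mb i}}^*)$, and the image of $x$ under any map in $\TL$. The entries of covariant tensors span a weakly dense $*$-subalgebra of $M$, since every irreducible representation of $O_n^+$ occurs in some $u^{\otimes k}$. By \eqref{haar}, a covariant tensor of order $k$ satisfies
\begin{equation}\label{expect}
 E_{M^\alpha}[x_{\mb j}] = \sum_{\mb a} (P_k)_{\mb j \mb a}\,x_{\mb a}.
\end{equation}

A self-adjoint sequence $(x_1,\dotsc,x_n)$ is \textit{quantum rotatable} if
\begin{equation*}
\sum_{\mb i}\tau(x_{i_1}\dotsb x_{i_k})u_{\mb i\mb j} = \tau(x_{j_1}\dotsb x_{j_k})1
\end{equation*}
for all $k$ and $\mb j$. Every self-adjoint covariant tuple has this property. Conversely, by \cite[Section 3]{curran}, a quantum rotatable sequence is a covariant tuple for an action on $W^*(x_1,\dotsc,x_n)$, and the fixed point algebra of this action is the invariant algebra of the sequence.
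\end{rmk}

\section{Quantum orthogonal matrices from semicircular ones}

Let $\mc N$ be generated by $*$-free circular variables $c^r_{ij}$, for $r \in \N$ and $i,j \in [n]$, with $\tau((c^r_{ij})^*c^r_{ij}) = 1/n$. Put $C^r = (c^r_{ij})$, and let $\mc N_r$ be generated by the entries of $C^1,\dotsc,C^r$.

A matrix of \textit{type} $(k,l)$ has rows indexed by $[n]^k$, columns indexed by $[n]^l$, and entries in $\mc N$. The symbol $X^*_{\mb i\mb j}$ always means the adjoint of the entry $X_{\mb i\mb j}$. We put
\begin{equation*}
 (X \otimes Y)_{(\mb i,\mb i'),(\mb j,\mb j')} = X_{\mb i \mb j}Y_{\mb i'\mb j'}, \qquad \bar X_{\mb i \mb j} = X_{\bar{\mb i}\,\bar{\mb j}}^*, \qquad \langle X,Y \rangle = \sum_{\mb i,\mb j}\tau(Y_{\mb i\mb j}^*X_{\mb i\mb j}),
\end{equation*}
and $\|X\|_2 = \langle X,X\rangle^{1/2}$. We write $\tau(X)$ for the scalar matrix of traces of the entries, and abbreviate $\Tr \otimes \tau$ to $\Tr$.

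\begin{defn}
A \textit{planar polynomial} of type $(k,l)$ in a family of $n \times n$ matrices is a finite sum of terms
\begin{equation*}
 a\,(Z_1 \otimes \dotsb \otimes Z_m)\,b, \qquad m \geq 0,\quad a \in \TL(k,m),\quad b \in \TL(m,l),
\end{equation*}
where the $Z_i$ belong to the family. Let $\mc P_r(k,l)$ be the $\sigma$-weak closure of the planar polynomials of type $(k,l)$ in $C^1,\bar C^1,\dotsc,C^r,\bar C^r$.
\end{defn}

Enumerate the matrices $(C^r + \bar C^r)/\sqrt 2$ and $(C^r - \bar C^r)/(i\sqrt 2)$ as $S^1,S^2,\dotsc$. Their entries are free semicircular variables of variance $1/n$. The aim of this section is the following result.

\begin{thm}\label{key}
There is a sequence $(W_\nu)$ of planar polynomials of type $(1,1)$ in $S^1,S^2,\dotsc$, with self-adjoint entries, such that $\tau(W_\nu^{\otimes k}) \to P_k$ for every $k$. In other words, the entries of $W_\nu$ converge in distribution to those of $u$.
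\end{thm}

\begin{rmk}\label{linking}
The spaces $\mc P_r(k,l)$ are stable under $\otimes$, under $X \mapsto \bar X$, and under multiplication by maps in $\TL$ on either side. They are also stable under the matrix product $XY^*Z$, since for $Y$ of type $(k,l)$ we have
\begin{equation*}
 XY^*Z = (1 \otimes \xi_k^*)(X \otimes \bar Y \otimes Z)(\xi_l \otimes 1).
\end{equation*}
Hence $\mc P_r(k,k)$ is the upper right corner of the finite von Neumann algebra $\mc L_{r,k}$ generated by the block matrices
\begin{equation*}
 \begin{pmatrix} a & X\\ 0 & b\end{pmatrix}, \qquad a,b \in \TL(k,k),\quad X \in \mc P_r(k,k).
\end{equation*}
In particular $\mc P_r(k,k)$ contains the polar parts of its elements. The matrix $C^1$ is circular in $M_n(\mc N)$, so its polar part is a unitary in $\mc P_1(1,1)$.
\end{rmk}

We first record Schur orthogonality relations.

\begin{lem}\label{schur}
Let $T \in \mc P_r(m,m)$ satisfy $T = f_mTf_m$, and let $X \in \mc P_r(k,l)$.
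\begin{enumerate}
\item If $k < m$, then each entry of $X$ is orthogonal to each entry of $T$.
\item If $k = l = m$, then $\tau(T_{\mb i\mb j}^*X_{\mb i'\mb j'}) = d_m^{-2}\langle X,T\rangle\,(f_m)_{\mb i\mb i'}(f_m)_{\mb j\mb j'}$.
\end{enumerate}
\end{lem}

\begin{proof}
By the free Wick formula, applying $\tau$ to a tensor product of the matrices $C^t$ and $\bar C^t$ gives a linear combination of matrices $\zeta\zeta^*$, where $\zeta$ is the vector of a non-crossing pairing. So for every $Y \in \mc P_r(k',l')$, the matrix $\tau(Y)$ lies in the span of $\TL(k',0)\TL(0,l')$.

Taking $Y = \bar T \otimes X$, we find that $\tau(T_{\mb i\mb j}^*X_{\mb i'\mb j'})$ is a finite sum of terms $a_{\mb i\mb i'}b_{\mb j\mb j'}$ with $a \in f_m\TL(m,k)$ and $b \in f_m\TL(m,l)$. Now use Remark \ref{jw} (ii). The constant in (ii) is found by summing over $\mb i = \mb i'$ and $\mb j = \mb j'$.
\end{proof}

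\begin{defn}
The \textit{defect} of a unitary $U \in \mc P_r(1,1)$ is
\begin{equation*}
 \delta(U) = \frac{1}{2n}\|U - \bar U\|_2^2 = 1 - \frac 1n \re\langle U,\bar U\rangle.
\end{equation*}
\end{defn}

If $\delta(U) = 0$, then $U^{\otimes m}$ restricts to a unitary on the range of $f_m$. The next lemma provides substitutes for these unitaries in general. Its point is that the error is smaller than $\delta(U)/2$, uniformly in $m$.

\begin{lem}\label{words}
Let $U \in \mc P_r(1,1)$ be unitary. There are partial isometries $T_m,T_m' \in \mc P_r(m,m)$, $m \geq 0$, with initial and final projection $f_m$, such that for $m \geq 1$ the numbers
\begin{equation*}
 \gamma_m = d_m^{-1}\langle U \otimes T_{m-1},T_m\rangle, \qquad \gamma'_m = d_m^{-1}\langle T'_{m-1} \otimes U,T'_m\rangle
\end{equation*}
lie in the interval $[1 - \tfrac 25\delta(U),1]$.
\end{lem}

\begin{proof}
Put $T_0 = 1$ and $T_1 = U$, so that $\gamma_1 = 1$. Suppose that $m \geq 1$ and that $T_0,\dotsc,T_m$ have been defined. The matrix $Z = U \otimes T_m$ has initial and final projection $1 \otimes f_m = f_{m+1} + \iota_m\iota_m^*$. Consider its blocks
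\begin{equation*}
 A = f_{m+1}Zf_{m+1}, \qquad G = \iota_m^*Zf_{m+1}, \qquad A' = \iota_m^*Z\iota_m.
\end{equation*}
In $\mc L_{r,m+1}$, the two diagonal copies of $1 \otimes f_m$ are equivalent through $Z$, and those of $\iota_m\iota_m^*$ are equivalent through $\iota_mT_{m-1}\iota_m^*$. As this algebra is finite, the two copies of $f_{m+1}$ are equivalent as well, and the polar part of $A$ extends to some $T_{m+1} \in \mc P_r(m+1,m+1)$ with initial and final projection $f_{m+1}$. Then $d_{m+1}\gamma_{m+1} = \Tr|A|$, so $0 \leq \gamma_{m+1} \leq 1$.

We have $A^*A + G^*G = f_{m+1}$ and $A'A'^* + GG^* = f_{m-1}$. With $\phi(t) = 1 - \sqrt{1-t}$, it follows that
\begin{equation}\label{cs}
\begin{split}
 d_{m+1}(1 - \gamma_{m+1}) &= \Tr\,\phi(G^*G) = \Tr\,\phi(GG^*)\\
 &= d_{m-1} - \Tr|A'^*| \leq d_{m-1} - \re\langle A',T_{m-1}\rangle.
\end{split}
\end{equation}
Writing out the entries of $A'$ gives
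\begin{equation}\label{frob}
\begin{split}
 \langle A',T_{m-1}\rangle &= \frac{d_{m-1}}{d_m}\sum_{i,j,\mb a,\mb b} \tau\bigl((T_{m-1})_{\mb a\mb b}^*\,U_{ij}\,(T_m)_{(i,\mb a),(j,\mb b)}\bigr)\\
 &= \frac{d_{m-1}}{d_m}\langle T_m,\bar U \otimes T_{m-1}\rangle.
\end{split}
\end{equation}
For $X$ of type $(1,1)$, put $J(X) = f_m(X \otimes T_{m-1})$. By Remark \ref{jw} (iv),
\begin{equation*}
 \|J(X)\|_2^2 = \Tr\bigl(f_m(XX^* \otimes f_{m-1})\bigr) = \frac{d_m}{n}\|X\|_2^2.
\end{equation*}
So $J(U)$, $J(\bar U)$ and $T_m$ all have squared norm $d_m$, and
\begin{equation*}
 \|T_m - J(U)\|_2^2 = 2d_m(1 - \gamma_m), \qquad \|J(U) - J(\bar U)\|_2^2 = 2d_m\delta(U).
\end{equation*}
By \eqref{frob}, the right hand side of \eqref{cs} equals $\frac{d_{m-1}}{2d_m}\|T_m - J(\bar U)\|_2^2$. Since $d_{m-1} \leq q^2d_{m+1}$, the triangle inequality gives
\begin{equation*}
 \sqrt{1 - \gamma_{m+1}} \leq q\Bigl(\sqrt{1 - \gamma_m} + \sqrt{\delta(U)}\Bigr).
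\end{equation*}
By induction, for all $m$,
\begin{equation*}
 1 - \gamma_m \leq \frac{q^2}{(1-q)^2}\,\delta(U) = \frac{q}{n-2}\,\delta(U) \leq \frac 25\,\delta(U).
\end{equation*}

To construct $T_m'$, define $(X^\dagger)_{\mb i\mb j} = X^*_{\bar{\mb j}\,\bar{\mb i}}$. This is the matrix adjoint, conjugated by the reversal of the tensor factors. It reverses the order of $\otimes$, fixes $f_m$, and preserves defects. It carries the spaces $\mc P_r$ onto the corresponding spaces for the matrices $(C^t)^*$, whose entries are again $*$-free circular. Apply the construction above to $U^\dagger$, and then apply $\dagger$ to the result.
\end{proof}

Fix $U$, $T_m$ and $T'_m$ as in the lemma. Write $c_{ij} = c_{ij}^{r+1}$, and let $E$ be the expectation onto $\mc N_r$, applied entrywise. For $m \geq 1$ and $X,Y \in \mc P_r(m,m)$, define $[X,Y] \in \mc P_{r+1}(1,1)$ by
\begin{equation*}
 [X,Y] = (1 \otimes \xi_m^*)(X \otimes C^{r+1} \otimes Y)(\xi_m \otimes 1).
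\end{equation*}
Explicitly, summing over $a,b \in [n]$ and $\mb g,\mb h \in [n]^{m-1}$,
\begin{equation*}
 [X,Y]_{ij} = \sum X_{(i,\mb h),(\mb g,a)}\;c_{ba}\;Y_{(b,\bar{\mb h}),(\bar{\mb g},j)}.
\end{equation*}
For $v \in M_n(\mc N)$ let $\Theta v = Uv^tU$, where $v^t$ is the transpose. The last formula shows that
\begin{equation}\label{shift}
 \Theta[X,Y] = [U \otimes X,Y \otimes U].
\end{equation}

\begin{lem}\label{wave}
Let $v_m = [T_m,T_m']$ and $\lambda_m = (d_m/(nd_{m-1}))^2$ for $m \geq 1$.
\begin{enumerate}
\item $E[v_m^*v_m] = E[v_mv_m^*] = \lambda_m1$, and $E[v_l^*v_m] = E[v_lv_m^*] = 0$ for $l \neq m$.
\item $\langle \Theta v_m,v_l\rangle$ equals $n\lambda_l\gamma_l\gamma_l'$ if $l = m+1$, and vanishes otherwise.
\end{enumerate}
\end{lem}

\begin{proof}
For $y \in \mc N_r$, freeness gives $E[c_{ba}^*yc_{b'a'}] = E[c_{ba}yc_{b'a'}^*] = n^{-1}\delta_{aa'}\delta_{bb'}\tau(y)$. Therefore the $(j,j')$ entry of $E[v_l^*[X,Y]]$ is
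\begin{equation}\label{cov}
 \frac 1n\sum (T_l')^*_{(b,\bar{\mb h}),(\bar{\mb g},j)}\Bigl(\sum_{i,a}\tau\bigl((T_l)^*_{(i,\mb h),(\mb g,a)}X_{(i,\mb h'),(\mb g',a)}\bigr)\Bigr)Y_{(b,\bar{\mb h}'),(\bar{\mb g}',j')},
\end{equation}
where the outer sum is over $b,\mb g,\mb h,\mb g',\mb h'$.

Suppose that $X$ and $Y$ have type $(l,l)$. By Lemma \ref{schur} (ii) and Remark \ref{jw} (iv), the inner sum is $d_{l-1}^{-2}\langle X,T_l\rangle(f_{l-1})_{\mb h\mb h'}(f_{l-1})_{\mb g\mb g'}$. Both copies of $f_{l-1}$ are absorbed by $T_l'$, by Remark \ref{jw} (i). So \eqref{cov} becomes
\begin{equation}\label{cov2}
 \frac{\langle X,T_l\rangle}{nd_{l-1}^2}\sum_{\mb g}\bigl((T_l')^*Y\bigr)_{(\mb g,j),(\mb g,j')}.
\end{equation}

(i) For $X = T_l$ and $Y = T_l'$, expression \eqref{cov2} equals $\lambda_l\delta_{jj'}$. For $X = T_m$ with $m \neq l$, the inner sum in \eqref{cov} vanishes by Lemma \ref{schur} (i). In $E[v_lv_m^*]$ it is the entries of $T'_l$ and $T'_m$ which are paired by $\tau$. The same computation gives $0$ if $l \neq m$, while for $l = m$ the $(i,i')$ entry is
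\begin{equation*}
 \frac{d_m}{nd_{m-1}^2}\sum_{\mb h}(T_mT_m^*)_{(i,\mb h),(i',\mb h)} = \lambda_m\delta_{ii'}.
\end{equation*}

(ii) By \eqref{shift} we take $X = U \otimes T_m$ and $Y = T_m' \otimes U$. If $l = m+1$, the trace of the matrix \eqref{cov2} is $n\lambda_l\gamma_l\gamma_l'$. If $l > m+1$, the inner sum in \eqref{cov} vanishes by Lemma \ref{schur} (i). If $l \leq m$, we first sum over $i$. The inner sum is then a sum of inner products of entries of $T_m$ with entries of
\begin{equation*}
 (\xi_1^* \otimes 1)(\bar U \otimes T_l) \in \mc P_r(l-1,l+1).
\end{equation*}
These vanish by Lemma \ref{schur} (i), because $l - 1 < m$.
\end{proof}

\begin{prop}\label{inf}
The infimum of $\delta(U)$ over all unitaries $U \in \bigcup_r \mc P_r(1,1)$ is $0$.
\end{prop}

\begin{proof}
Suppose that the infimum $\delta_0$ is positive. We have $\lambda_1 = 1$ and $\lambda_m \geq (nq)^{-2} \geq 1/4$. So we can fix $L$ such that $\Lambda = \lambda_1 + \dotsb + \lambda_L \geq 10/\delta_0$. Given a unitary $U \in \mc P_r(1,1)$, put
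\begin{equation*}
 v = \sum_{m=1}^L(-1)^mv_m, \qquad K = U^*v - v^*U, \qquad U_t = Ue^{tK}.
\end{equation*}
Since $K^* = -K$, the matrix $U_t$ is unitary, and it lies in $\mc P_{r+1}(1,1)$ by Remark \ref{linking}. Write $\delta = \delta(U)$. Lemmas \ref{words} and \ref{wave} give $E[v^*v] = E[vv^*] = \Lambda 1$ and
\begin{equation}\label{gain}
 -\frac 1n\langle \Theta v,v\rangle = \sum_{m=2}^L\lambda_m\gamma_m\gamma_m' \geq (\Lambda - 1)\Bigl(1 - \frac 45\delta\Bigr).
\end{equation}

Consider the symmetric bilinear form $Q(X,Y) = \langle X,\bar Y\rangle = \Tr(X^tY)$ on $M_n(\mc N)$. The entries of $v$ are linear in the $c_{ba}$, with coefficients in $\mc N_r$. So $E[K] = 0$, and terms containing two factors $v$ or two factors $v^*$ have zero expectation. Hence $E[K^2] = -2\Lambda 1$ and
\begin{equation*}
 Q(UK,UK) = -2\Tr(v^tUv^*U) = -2\Tr(v^*Uv^tU) = -2\langle \Theta v,v\rangle.
\end{equation*}
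Expanding the exponential, we obtain
\begin{equation*}
 Q(U_t,U_t) = Q(U,U) - 2t^2\bigl(\langle\Theta v,v\rangle + \Lambda Q(U,U)\bigr) + O(t^3)
\end{equation*}
for $0 \leq t \leq 1$. The entries of $T_m$ and $T_m'$ are contractions, so $\|K\|$ and the implied constant are bounded in terms of $n$ and $L$ alone.

Now take real parts and use \eqref{gain}. Since
\begin{equation*}
 (\Lambda - 1)\Bigl(1 - \frac 45\delta\Bigr) - \Lambda(1 - \delta) \geq \frac{\Lambda\delta}{5} - 1 \geq 1,
\end{equation*}
we get $\delta(U_t) \leq \delta(U) - 2t^2 + O(t^3)$. Thus there is a $t > 0$, independent of $U$ and $r$, with $\delta(U_t) \leq \delta(U) - t^2$. Choosing $U$ with $\delta(U) < \delta_0 + t^2$ contradicts the definition of $\delta_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
Choose unitaries $U_\nu \in \bigcup_r \mc P_r(1,1)$ with $\delta(U_\nu) \to 0$. By Kaplansky's density theorem in the algebras $\mc L_{r,1}$, there are planar polynomials $Z_\nu$ with $\|Z_\nu\| \leq 1$ and $\|Z_\nu - U_\nu\|_2 \to 0$. Then $W_\nu = (Z_\nu + \bar Z_\nu)/2$ is a planar polynomial in $S^1,S^2,\dotsc$ whose entries are self-adjoint contractions. Moreover $\|W_\nu - U_\nu\|_2 \to 0$, and so $\|W_\nu^*W_\nu - 1\|_2 \to 0$.

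This says that $\xi_1^*(W_\nu \otimes W_\nu) \to \xi_1^*$ in $\|\cdot\|_2$. Removing adjacent pairs one at a time, we get $\zeta^*W_\nu^{\otimes k} \to \zeta^*$ for the vector $\zeta$ of any non-crossing pairing of $k$ points. Hence $P_k\tau(W_\nu^{\otimes k}) \to P_k$. But $P_k\tau(W_\nu^{\otimes k}) = \tau(W_\nu^{\otimes k})$, by the first paragraph of the proof of Lemma \ref{schur}.
\end{proof}

\section{Operator-valued semicircular models}

In this section $\alpha$ is an action of $O_n^+$ on $M$, and $B = M^\alpha$. We use the covariance of $W_\nu$ in its column index to express covariant tensors of $M$ through semicircular variables.

Fix $K \geq 1$. Let $\mc F = \bigoplus_{m=0}^KV^{\otimes m}$, with the representation $\mb u = \bigoplus_{m=0}^Ku^{\otimes m}$. On $\widetilde M = \mc B(\mc F) \otimes M$ we have the action
\begin{equation*}
 \widetilde\alpha(y) = \mb u_{13}\,(\id \otimes \alpha)(y)\,\mb u_{13}^*,
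\end{equation*}
which preserves the trace because the transpose of $\mb u$ is unitary. Let $D$ be its fixed point algebra, and let $e \in D$ be the projection onto $V^{\otimes 0}$. Then $B = 1 \otimes B \subset D$ and $eDe = Be$. If $x$ is a covariant tensor of order $m \leq K$, then $D$ contains the row matrix $\hat x = \sum_{\mb a}e_{\emptyset,\mb a} \otimes x_{\mb a}$, where the $e_{\emptyset,\mb a}$ are matrix units.

\begin{lem}\label{index}
The inclusion $B \subset D$ has finite Pimsner--Popa index. If $B$ is hyperfinite, then so is $D$.
\end{lem}

\begin{proof}
An element $y \in D$ satisfies $(\id \otimes \alpha)(y) = \mb u_{13}^*(y \otimes 1)\mb u_{13}$. Since the transpose of $\mb u$ is unitary, the normalized partial trace over $\mc F$ maps $D$ into $B$. It therefore restricts to $E_B$ on $D$, and so $(\dim\mc F)^2E_B - \id_D$ is completely positive. This proves the first claim.

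It also shows that the $D$-bimodule $L^2(D)$ is contained in $L^2(D) \otimes_B L^2(D)$. If $B$ is hyperfinite, the latter is weakly contained in the coarse bimodule, and $D$ is hyperfinite by Connes' theorem \cite{connes}.
\end{proof}

Let $\ell_a \in \mc B(\mc F)$ be the left creation operator of $e_a$, set equal to $0$ on $V^{\otimes K}$. The unitarity of $u^{\otimes m}$ gives $\widetilde\alpha(\ell_a) = \sum_b\ell_b \otimes u_{ba}$. So the elements $g_a = \ell_a + \ell_a^*$ form a self-adjoint covariant tuple in $\widetilde M$. Define
\begin{equation*}
 s^r_j = \sum_{a=1}^ng_a \otimes S^r_{ja} \in \widetilde M \otimes \mc N.
\end{equation*}

\begin{lem}\label{semi}
The $s^r_j$ form a $D$-valued free centered semicircular family with common variance $\eta(h) = \frac 1n\sum_ag_ahg_a$. If $D$ is hyperfinite, then the von Neumann algebra generated by $D$ and the $s_j^r$ is Connes embeddable.
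\end{lem}

\begin{proof}
The map $\eta$ sends $D$ into $D$, because $g$ is covariant and $u$ is orthogonal. The free Wick formula for the entries of the $S^r$ gives
\begin{equation*}
 (\id \otimes \tau)\bigl(h_0s^{r_1}_{j_1}h_1\dotsb s^{r_k}_{j_k}h_k\bigr) = \sum_{\substack{\pi \in NC_2(k)\\ \pi \leq \ker \mb j,\ \pi \leq \ker\mb r}}n^{-k/2}\sum_{\substack{\mb a \in [n]^k\\ \pi \leq \ker\mb a}}h_0g_{a_1}h_1\dotsb g_{a_k}h_k.
\end{equation*}
The term indexed by $\pi$ is $\eta_\pi(h_0,\dotsc,h_k)$, as in the cumulant computation of \cite[Section 3]{curran}. This proves \eqref{wick}.

Now let $D_\mu$ be an increasing sequence of finite-dimensional subalgebras generating $D$, and let $\eta_\mu = E_{D_\mu} \circ \eta|_{D_\mu}$. These maps are completely positive and, like $\eta$, symmetric with respect to the trace. By \eqref{wick}, the moments of a $D_\mu$-valued free semicircular family with variance $\eta_\mu$, with coefficients in a fixed $D_{\mu_0}$, converge to those of $(s_j^r)$. So it suffices to realize these families in Connes embeddable algebras.

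Every $D_\mu$-bimodule embeds into a multiple of the coarse bimodule. Hence there is a finite sum $y$ of terms $hch'$, with $h,h' \in D_\mu$ and $c$ from a circular system free from $D_\mu$, such that $E_{D_\mu}[y^*\,\cdot\,y] = \eta_\mu$. By symmetry $E_{D_\mu}[y\,\cdot\,y^*] = \eta_\mu$ as well. Then $(y + y^*)/\sqrt 2$ is semicircular with variance $\eta_\mu$. Using disjoint sets of circular variables, we obtain the required family in $D_\mu * L(\mathbb F_\infty)$.
\end{proof}

For a covariant tensor $x$ of order $k$ in $M$, define
\begin{equation*}
 x^{(\nu)}_{\mb j} = \sum_{\mb a}x_{\mb a} \otimes (W_\nu^{\otimes k})_{\mb j\mb a} \in M \otimes \mc N.
\end{equation*}
We identify $M \otimes \mc N$ with the corner $e(\widetilde M \otimes \mc N)e$.

\begin{lem}\label{transfer}
If $K$ is large enough in terms of $\nu$ and $k$, then $x^{(\nu)}$ is a finite sum of tensors of the form
\begin{equation*}
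 \mb j \mapsto h\sum_{\mb i}a_{\mb j\mb i}\,s^{r_1}_{i_1}\dotsb s^{r_m}_{i_m}\,e, \qquad h \in eD,\quad a \in \TL(k,m).
\end{equation*}
\end{lem}

\begin{proof}
$W_\nu^{\otimes k}$ is a finite sum of terms $X = a(S^{r_1} \otimes \dotsb \otimes S^{r_m})b$. Let $K$ be at least as large as every $m$ which occurs. For such a term, $x'_{\mb c} = \sum_{\mb a}b_{\mb c\mb a}x_{\mb a}$ is a covariant tensor of order $m$, so $h = \widehat{x'}$ lies in $eD$. In the expansion of $g_{c_1}\dotsb g_{c_m}e$, only the product of the creation operators reaches $V^{\otimes m}$. Thus $hg_{c_1}\dotsb g_{c_m}e = x'_{\mb c}e$, and
\begin{equation*}
 h\sum_{\mb i}a_{\mb j\mb i}\,s^{r_1}_{i_1}\dotsb s^{r_m}_{i_m}e = \sum_{\mb i,\mb c}a_{\mb j\mb i}\,x'_{\mb c} \otimes S^{r_1}_{i_1c_1}\dotsb S^{r_m}_{i_mc_m} = \sum_{\mb a}x_{\mb a} \otimes X_{\mb j\mb a}. \qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{opval}]
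Let $M = W^*(x_1,\dotsc,x_n)$, with the action from Remark \ref{covrmk}, and let $y_j = x_j^{(\nu)}$. These elements are self-adjoint. By Lemmas \ref{index}, \ref{semi} and \ref{transfer} they have the stated form once $K$ is large enough in terms of $\nu$. On the algebra generated by $D$ and the $s_j^r$, the expectation $E_D$ agrees with $\id \otimes \tau$. Hence
\begin{equation*}
 E_D[b_0y_{j_1}b_1\dotsb y_{j_l}b_l] = \sum_{\mb a}\tau(W_\nu^{\otimes l})_{\mb j\mb a}\,b_0x_{a_1}b_1\dotsb x_{a_l}b_l\,e
\end{equation*}
for $l \geq 1$. By \eqref{expect}, $E_B[b_0x_{j_1}b_1\dotsb x_{j_l}b_l]\,e$ is the same sum with $P_l$ in place of $\tau(W_\nu^{\otimes l})$. The $x_a$ are identically distributed, so they have the same norm. By Theorem \ref{key}, the estimate holds for $1 \leq l \leq k$ as soon as $\nu$ is large enough in terms of $n$, $k$ and $\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{actions} (i)]
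Take finitely many covariant tensors in $M$. Since $W_\nu$ has self-adjoint entries, the operation $x \mapsto x^{(\nu)}$ respects the products and adjoints of covariant tensors described in Remark \ref{covrmk}. For any covariant tensor $x$ of order $k$, Theorem \ref{key} and \eqref{expect} give
\begin{equation*}
 \tau(x^{(\nu)}_{\mb j}) \to \sum_{\mb a}(P_k)_{\mb j\mb a}\,\tau(x_{\mb a}) = \tau(x_{\mb j}).
\end{equation*}
So the entries of our tensors are the joint limit in $*$-distribution of the entries of the corresponding $x^{(\nu)}$. For each $\nu$, Lemmas \ref{index}, \ref{semi} and \ref{transfer} place the latter in a corner of a Connes embeddable algebra. As the entries of covariant tensors generate $M$, it follows that $M$ is Connes embeddable.
\end{proof}

\section{Finite quantum rotatable sequences}

We now use the covariance of $W_\nu$ in its row index, together with the following theorem of Popa \cite{popa95}, \cite{popa14}: \textit{if $N_0 \subset N$ are II$_1$ factors with $N_0' \cap N = \C$, then $N_0^\omega$ contains a Haar unitary which is free from $N$ in $N^\omega$.}

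\begin{prop}\label{dual}
Let $\beta$ be a minimal action of $O_n^+$ on $N$. There is a sequence of matrices $w \in M_n(N)$ whose rows are covariant tuples, and whose entries are contractions converging in $*$-distribution to the entries of $u$.
\end{prop}

\begin{proof}
By minimality $N^\beta$ is an irreducible subfactor of $N$. It is of type II$_1$, since a finite-dimensional irreducible subfactor would equal $N$. Taking the real or imaginary part of a non-zero covariant tuple, we find a non-zero self-adjoint covariant tuple $y$. By \eqref{expect}, after scaling we have $\tau(y_j) = 0$ and $\tau(y_iy_j) = \delta_{ij}/n$.

Let $z \in (N^\beta)^\omega$ be a Haar unitary free from $N$. The tuples $z^myz^{-m}$, $m \in \N$, are free copies of $y$. By the free central limit theorem, their normalized sums over long disjoint blocks approximate, in distribution, any prescribed number of free semicircular $n$-tuples of variance $1/n$. Now represent $z$ by unitaries in $N^\beta$. We conclude that for each $r$, the matrices $S^1,\dotsc,S^r$ are a joint limit in distribution of matrices over $N$ whose columns are self-adjoint covariant tuples.

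If such matrices are substituted into a planar polynomial of type $(1,1)$, the columns of the result are covariant, by Remark \ref{covrmk}. Apply this to $W_\nu$ and transpose. By Theorem \ref{key}, the symmetry of $P_k$ and a diagonal argument, we get a sequence of matrices $w' \in M_n(N)$ with covariant rows, whose entries converge in $*$-distribution to those of $u$.

It remains to bound the entries. The elements $\rho_a = \sum_jw'_{aj}(w'_{aj})^*$ lie in $N^\beta$, and they tend to $1$ in every $L^p$, $p < \infty$. Let $\chi(t) = \min(1,t^{-1/2})$ and $w_{aj} = \chi(\rho_a)w'_{aj}$. The rows of $w$ are covariant and have norm at most $1$. Since $|\chi(t) - 1| \leq |t - 1|$, H\"older's inequality shows that $w$ and $w'$ have the same limit distribution.
\end{proof}

\begin{proof}[Proof of Theorem \ref{actions} (ii)]
Fix an embedding $\sigma:M \to \prod_\omega A_\nu$, where the $A_\nu$ are matrix algebras, and realize each $A_\nu$ as a unital subalgebra of $N^\beta$. Then $N = A_\nu \otimes N_\nu$ with $N_\nu = A_\nu' \cap N$, and $\beta$ restricts to $N_\nu$. This restriction is minimal. Indeed $N^\beta = A_\nu \otimes N_\nu^\beta$, and the matrix coefficients of a covariant tuple of $N$ are covariant tuples of $N_\nu$.

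By Proposition \ref{dual} we can choose $w_\nu \in M_n(N_\nu)$, with covariant rows and contractive entries, whose $*$-moments of degree at most $\nu$ are within $1/\nu$ of those of $u$. Then $w = (w_\nu) \in M_n(N^\omega)$ has the $*$-distribution of $u$. Its entries commute with $\prod_\omega A_\nu$ and are independent from it. So $\sigma$ and $u \mapsto w$ define an embedding of $M \otimes \frk A_o(n)$ into $N^\omega$.

Let $\theta$ be the composition of $\alpha$ with this embedding. For a covariant tensor $x$ of order $k$,
\begin{equation*}
 \theta(x_{\mb j}) = \sum_{\mb a}\sigma(x_{\mb a})\,w_{a_1j_1}\dotsb w_{a_kj_k}.
\end{equation*}
Since $A_\nu \subset N^\beta$ and the rows of $w_\nu$ are covariant, the right hand side is represented by a bounded sequence of covariant tensors.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $N = W^*(s^1) * W^*(s^2)$. By the free Wick formula the joint distribution of $s^1,s^2$ is invariant under simultaneous quantum rotation. So, as in \cite[Section 3]{curran}, there is an action $\beta$ on $N$ for which both tuples are covariant.

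This action is minimal. For $r = 1,2$, the invariant element $\sum_i(s_i^r)^2$ has a free Poisson distribution without atoms, so its relative commutant in $N$ is contained in $W^*(s^r)$ \cite[Theorem 1.1]{ipp}. The intersection of these two algebras is $\C$.

(i) $\Rightarrow$ (ii). By Theorem \ref{actions} (ii), $x$ is a limit in $*$-distribution of a bounded sequence of covariant tuples in $N$. Passing to real parts, we may assume that these are self-adjoint. So it is enough to approximate one self-adjoint covariant tuple $y$ in $N$. The averaging map
\begin{equation*}
 \Pi(y')_j = \sum_i(\id \otimes \psi)\bigl(\beta(y'_i)(1 \otimes u_{ji})\bigr)
\end{equation*}
is a projection of $N^n$ onto the covariant tuples. It is bounded for both $\|\cdot\|$ and $\|\cdot\|_2$, and it preserves polynomials in $s^1,s^2$. By Kaplansky's density theorem, $y$ is therefore a bounded $\|\cdot\|_2$-limit of self-adjoint covariant tuples of polynomials. Since the intertwiners from $u$ to $u^{\otimes k}$ are the elements of $\TL(k,1)$, such tuples are linear combinations of those in \eqref{covpol}.

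(ii) $\Rightarrow$ (i). Each $p(s^1,s^2)$ is a self-adjoint covariant tuple in the Connes embeddable algebra $N$. Both conditions in (i) pass to limits in distribution.

(i) $\Rightarrow$ (iii). Choose tuples $y$ of self-adjoint matrices which converge to $x$ in distribution. The tuples $(\sum_ay_a \otimes u_{aj})_j$ are covariant for $\id \otimes \Delta$, so they are quantum rotatable with finite-dimensional invariant algebras. By \eqref{haar} and \eqref{expect} they also converge to $x$ in distribution.

(iii) $\Rightarrow$ (i). The approximating sequences satisfy (i) by Theorem \ref{actions} (i), and we again pass to the limit.
\end{proof}

\begin{rmk}\label{example}
Let $Q$ be a II$_1$ factor generated by two positive elements $b_1,b_2$. Any finitely generated II$_1$ factor has a matrix amplification of this kind. In $M_2(Q)$ let $b = b_1 \oplus b_2$, let $y_1 = b^{1/2}$, and let $y_2$ be the symmetry which exchanges the two coordinates. The sequence $x_j = y_1 \otimes u_{1j} + y_2 \otimes u_{2j}$ is quantum rotatable, and
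\begin{equation*}
 \sum_jx_j^2 = b + 1, \qquad \sum_jx_jbx_j = b^2 + (b_2 \oplus b_1).
\end{equation*}
So its invariant algebra contains $b_1 \oplus b_2$ and $b_2 \oplus b_1$. These generate an algebra which has $Q$ as a direct summand.

If $Q$ is not Connes embeddable, which is possible by \cite{mip}, we get a quantum rotatable sequence that fails the conditions of Theorem \ref{main}. If $Q$ is Connes embeddable and has property (T), the sequence satisfies these conditions. However, it cannot be realized in a free group factor \cite{cj}, so the limit in (ii) is needed.
\end{rmk}

\section{Quantum unitary invariance}

$A_u(n)$ is the universal C$^*$-algebra generated by the entries of a matrix $v$ such that both $v$ and $\bar v = (v_{ij}^*)$ are unitary \cite{wang}. For a word $\varepsilon \in \{1,*\}^k$, let $v^\varepsilon$ be the matrix with entries $v_{i_1j_1}^{\varepsilon_1}\dotsb v_{i_kj_k}^{\varepsilon_k}$. We need two theorems of Banica \cite{ban2}. First, the intertwiners between the $v^\varepsilon$ are spanned by the non-crossing pairings compatible with the words. Second, if $z$ is a Haar unitary free from $\frk A_o(n)$, then $(zu_{ij})$ has the $*$-distribution of $(v_{ij})$ under the Haar state.

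Covariant tensors of type $\varepsilon$ are defined using $v^\varepsilon$ in place of $u^{\otimes k}$. The other definitions of Section 2, and Remark \ref{covrmk}, carry over. In \eqref{covpol} the variables may now be starred. We require that $\pi$ join $0$ to an unstarred variable, and that each of its other pairs join a starred variable to an unstarred one.

\begin{prop}\label{keyu}
Let $z$ be a Haar unitary free from $\mc N$, and let $Y^r = zS^r$. The entries of the $Y^r$ are $*$-free circular variables of variance $1/n$. The matrix $zW_\nu$ is a finite sum of terms
\begin{equation*}
 a\,(Y^{r_1} \otimes \bar Y^{r_2} \otimes Y^{r_3} \otimes \dotsb \otimes Y^{r_m})\,b,
\end{equation*}
where $a$ and $b$ are intertwiners between $v$ and $v^{(1,*,1,\dotsc,1)}$. Its entries converge in $*$-distribution to those of $v$.
\end{prop}

\begin{proof}
It is standard that multiplying a free semicircular system on the left by a free Haar unitary gives a $*$-free circular system, see \cite{ban2} or \cite{ns}. Each term of $W_\nu$ has odd degree $m$. Since $\bar Y^r = S^rz^*$, we have
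\begin{equation*}
 z(S^{r_1} \otimes \dotsb \otimes S^{r_m}) = Y^{r_1} \otimes \bar Y^{r_2} \otimes \dotsb \otimes Y^{r_m}.
\end{equation*}
Each pair of a non-crossing pairing of $\{0,\dotsc,m\}$ joins an even point to an odd one, so every such pairing is compatible with the alternating word. The last assertion follows from Theorem \ref{key} and Banica's description of the Haar state.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unitary}]
Sections 4 and 5 use Section 3 only through Theorem \ref{key}. We use Proposition \ref{keyu} instead, replacing $S^r$ by $Y^r$, $W_\nu^{\otimes k}$ by $(zW_\nu)^\varepsilon$, and $P_k$ by the projection onto the fixed vectors of $v^\varepsilon$. The remaining changes are as follows.

In Section 4, let $\mc F$ be the truncated Fock space over $V \oplus \bar V$, with the representation built from $v \oplus \bar v$. Its transpose is again unitary. Let $\ell_a$ and $\ell_a'$ be the creation operators for the two summands. Then $g_a = \ell_a + (\ell_a')^*$ is a covariant tuple. By the Wick formula, the elements $\sum_ag_a \otimes Y^r_{ja}$ form a $D$-valued free centered circular family with variances
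\begin{equation*}
 h \mapsto \frac 1n\sum_ag_a^*hg_a \qquad\text{and}\qquad h \mapsto \frac 1n\sum_ag_ahg_a^*.
\end{equation*}
These two maps are adjoint to each other with respect to the trace. So the element $y$ in the proof of Lemma \ref{semi}, constructed for the first map, is itself the required circular model. For $x'$ of type $\varepsilon$ we have $\widehat{x'}g_{c_1}^{\varepsilon_1}\dotsb g_{c_m}^{\varepsilon_m}e = x'_{\mb c}e$, which gives Lemma \ref{transfer}.

In Section 5, a non-zero covariant tuple $y$ satisfies $\tau(y_j) = \tau(y_iy_j) = 0$ and, after scaling, $\tau(y_i^*y_j) = \delta_{ij}/n$. The free central limit theorem therefore produces the circular matrices $Y^r$ needed in Proposition \ref{dual}. In the proof of Theorem \ref{main} we take two circular tuples $c^1,c^2$, use the invariant elements $\sum_i(c_i^r)^*c_i^r$, and define $\Pi$ with $v_{ji}^*$ in place of $u_{ji}$. The steps in which real parts were taken are omitted.
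\end{proof}

\end{document}
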